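\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{EL-Shellings That Need Partially Ordered Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an EL-shellable poset need not have an EL-labeling by integers. The Segre square of the $5\times5$ grid is a counterexample. There are also counterexamples among graded lattices of rank $4$, the least possible rank, and in rank $5$ every finite poset can be forced to appear among the labels. Our main tool describes EL-shellability by partial atom orderings that do not depend on roots. It also shows that rank selection preserves EL-shellability, although rank selection does not preserve the existence of integer labels.
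\end{abstract}

\maketitle

\section{Introduction}

EL-shellability and CL-shellability are the two standard ways of showing that a poset has a shellable order complex. Bj\"orner introduced the first in \cite{B}, and Bj\"orner and Wachs developed the second in \cite{BW83}. Both allow the labels to come from an arbitrary poset $\Lambda$. For CL-labelings this freedom is only a convenience, because the proof of \cite[Theorem 3.2]{BW83} produces integer labels. No such reduction has been found for EL-labelings. Replacing $\Lambda$ by a linear extension does not work, since it can create new increasing chains.

As a result two definitions of EL-shellability are in use. One allows any label poset, as in \cite{BW96,W}, and the labelings in \cite{GW,LS} make use of this. The other requires a total order, as in \cite{CPZ}. To our knowledge it has remained open since \cite{B,BW83} whether they describe the same posets. The closest earlier result is due to Li \cite{LiCL}, who found CL-shellable posets that are not EL-shellable. Those posets have no EL-labeling of either kind.

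In this paper we prove that the two definitions are different, and that no restriction on the finite posets occurring among the labels is harmless.

Our method comes from Li's paper on comodernistic lattices \cite{Li}. He starts with a recursive atom ordering that does not depend on roots, and turns it into an edge labeling by using the edges themselves as labels. We allow the atoms of each upper interval to be only partially ordered (Definition \ref{def:pao}), and we enlarge his order on the edges. This gives an exact criterion.

\begin{lemma}\label{lem:crit}
A finite poset has an EL-labeling if and only if it has a root-independent partial atom ordering. If it has an EL-labeling with totally ordered labels, then it has such an ordering that is linear.
\end{lemma}

Our main result separates the two cases of the lemma. Let
\[
G=\{(a,b,c,d)\in\{0,1,2,3,4\}^4 : a+b=c+d\},
\]
ordered componentwise. This graded poset has $85$ elements. It is the Segre product, in the sense of \cite{BWe}, of two copies of the $5\times 5$ grid.

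\begin{theorem}\label{thm:main}
The poset $G$ is EL-shellable. It has no recursive atom ordering independent of roots, and it has no EL-labeling with totally ordered labels.
\end{theorem}

In particular, the equivalence announced in the abstract of \cite{Li} needs partial atom orderings. The next theorem measures how far the label poset may have to be from a chain.

\begin{theorem}\label{thm:ranks}
\begin{enumerate}
\item Every graded EL-shellable poset of rank at most $3$ has an EL-labeling by integers.
\item For every $d\ge2$ there is a graded EL-shellable lattice of rank $4$ for which the least order dimension of the label poset of an EL-labeling is $d$.
\item For every finite poset $Q$ there is a graded EL-shellable poset of rank $5$ such that the label poset of each of its EL-labelings contains $Q$ as an induced subposet.
\end{enumerate}
\end{theorem}

Section 2 contains the definitions, and Sections 3, 4 and 5 prove the three statements above. In Section 6 we turn to rank-selected subposets, where the two definitions again behave differently. We refer to \cite{W} for background on poset topology.

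\section{Preliminaries}

All posets other than label posets are finite. A \emph{graded} poset is bounded and has all maximal chains of the same length, called its \emph{rank}. A subposet $Y$ of $P$ is \emph{convex} if every interval of $P$ with both ends in $Y$ lies in $Y$. We write $\oplus$ for the ordinal sum and $[k]$ for the chain $1<\dots<k$. The \emph{order dimension} of a poset is the least number of linear extensions whose intersection is the poset \cite{DM}. Chains are the posets of dimension $1$.

An \emph{edge labeling} of $P$ assigns to each cover $x\lessdot y$ an element $\lambda(x,y)$ of a poset $\Lambda$. A saturated chain is \emph{rising} if its labels weakly increase.

\begin{definition}[\cite{B}]
An edge labeling of $P$ is an \emph{EL-labeling} if every interval $[x,w]$ with $x<w$ satisfies the following.
\begin{itemize}
\item[(E1)] It has exactly one rising maximal chain.
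\item[(E2)] If this chain begins with $x\lessdot y$, then $\lambda(x,y)<\lambda(x,y')$ for every other atom $y'$ of $[x,w]$.
\end{itemize}
A bounded poset with an EL-labeling is \emph{EL-shellable}.
\end{definition}

We also use EL-labelings of posets that are not bounded. An EL-labeling of $P$ restricts to one of any convex subposet. Since $P$ is finite, totally ordered labels can always be replaced by integers.

The definition has several variants, which we now compare.

First, (E2) is often replaced by the condition that the rising chain is lexicographically first in every interval. This is equivalent. Condition (E2) implies it by induction. Conversely, let $x\lessdot y\lessdot z\lessdot\cdots$ be the rising chain of $[x,w]$, and follow another atom $y'$ by the rising chain $y'\lessdot z'\lessdot\cdots$ of $[y',w]$. The lexicographic condition gives $\lambda(x,y)\le\lambda(x,y')$. If equality held, it would also give $\lambda(y,z)\le\lambda(y',z')$, and the second chain would be rising too.

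Second, rising chains are required to increase strictly in \cite{BW96,W}. Choose a strictly order-preserving map $h\colon P\to\mathbb Z$ and order $\Lambda\times\mathbb Z$ lexicographically. A chain increases weakly for $\lambda$ exactly when it increases strictly for $(\lambda(x,y),h(x))$. It increases strictly for $\lambda$ exactly when it increases weakly for $(\lambda(x,y),-h(x))$. These changes preserve the dimension of the label poset and all comparisons between edges with the same lower end. Hence our theorems hold under both conventions.

Third, Li \cite{Li} makes the lexicographic comparison in a linear extension of $\Lambda$. That requirement is weaker than (E2), and the two agree when $\Lambda$ is a chain. So Theorem \ref{thm:main} holds under his convention as well.

Let $C(x)$ be the set of elements covering $x$.

\begin{definition}\label{def:pao}
A \emph{root-independent partial atom ordering} of $P$ consists of a partial order $\prec_x$ on $C(x)$ for each $x\in P$, subject to three conditions.
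\begin{itemize}
\item[(A1)] For $x<w$, the atoms of $[x,w]$ have a $\prec_x$-least element $f(x,w)$.
\item[(A2)] For $x\lessdot y$, the set $D(x,y)=\{z\in C(y): f(x,z)\ne y\}$ is a down-set of $\prec_y$.
\item[(A3)] If $x\lessdot y<w$ and $f(x,w)\neq y$, then some $z\in D(x,y)$ satisfies $z\le w$.
\end{itemize}
The ordering is \emph{linear} if every $\prec_x$ is a total order.
\end{definition}

Suppose that $P$ is graded and every $\prec_x$ is total. Then (A1) is automatic, and $D(x,y)$ is the set of covers of $y$ that also cover some $y'\prec_xy$. Thus (A2) and (A3) are the two axioms of a recursive atom ordering \cite[Definition 4.2.1]{W}. A linear ordering is therefore the same thing as a recursive atom ordering independent of roots in the sense of \cite{Li}.

Recording only where a labeling ascends is in the spirit of the triple assignments of Ehrenborg and Readdy \cite{ER}. For CL-shellability, a different relaxation of recursive atom orderings is given by Hersh and Stadnyk \cite{HS}, and Lacina and Stadnyk have described shellings through their first atoms.

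\section{Proof of Lemma \ref{lem:crit}}

Let $\lambda$ be an EL-labeling, and put $y\prec_xy'$ when $\lambda(x,y)<\lambda(x,y')$. By (E2), condition (A1) holds, and $f(x,w)$ is the second element of the rising chain of $[x,w]$. Consequently
\begin{equation}\label{eq:D}
D(x,y)=\{z\in C(y):\lambda(x,y)\not\le\lambda(y,z)\}.
\end{equation}
This is a down-set of $\prec_y$, which gives (A2). If $x\lessdot y<w$ and $f(x,w)\ne y$, then $x$ followed by the rising chain of $[y,w]$ is not rising. Hence $f(y,w)\in D(x,y)$, which gives (A3).

If the labels are totally ordered, refine each $\prec_x$ to a total order by breaking ties arbitrarily. This changes neither $f$ nor $D$, and \eqref{eq:D} is still an initial segment. So we obtain a linear ordering.

Conversely, suppose that a root-independent partial atom ordering is given. Let $\Lambda$ be the set of edges of $P$, and label each edge by itself. Order $\Lambda$ by the transitive closure of the steps
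\begin{itemize}
\item[(I)] $(x,y)\to(x,y')$ when $y\prec_xy'$,
\item[(II)] $(x,y)\to(y,z)$ when $z\in C(y)\setminus D(x,y)$.
\end{itemize}
A step of type (I) fixes the lower end of the edge, and a step of type (II) raises it. A cycle could therefore use only steps of type (I) at a single $x$, which is impossible. So $\Lambda$ is a poset.

We claim that \eqref{eq:D} holds for this labeling. If $z\notin D(x,y)$, then $(x,y)<(y,z)$ by (II). For the other direction, take a path of steps from $(x,y)$ to $(y,z)$. Since $y$ covers $x$, the path has exactly one step of type (II). That step has the form $(x,y)\to(y,z')$ with $z'\notin D(x,y)$, and the later steps give $z'\preceq_yz$. By (A2), $z\notin D(x,y)$.

Now fix $x<w$. Let $y=f(x,w)$ and, if $y<w$, let $z=f(y,w)$. The atoms of $[x,z]$ include $y$ and are atoms of $[x,w]$, so $f(x,z)=y$. By \eqref{eq:D} the chain $x\lessdot y\lessdot z$ is rising. Repeating this, we see that the chain obtained by applying $f(\,\cdot\,,w)$ until $w$ is reached is rising.

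We prove that it is the only rising chain by induction on the length of the interval. Let $x\lessdot y\lessdot z\lessdot\dots\lessdot w$ be rising. By induction its part above $y$ is the chain just constructed for $[y,w]$, so $z=f(y,w)$. If $y\neq f(x,w)$, then (A3) gives $z'\in D(x,y)$ with $z'\le w$. Then $z\preceq_yz'$, so $z\in D(x,y)$ by (A2). This contradicts \eqref{eq:D}. Thus (E1) holds, and (E2) follows from (A1) and the steps of type (I). \qed

\section{Proof of Theorem \ref{thm:main}}

The covers in $G$ are obtained by adding one of
\[
g_{11}=(1,0,1,0),\quad g_{12}=(1,0,0,1),\quad g_{21}=(0,1,1,0),\quad g_{22}=(0,1,0,1),
\]
and the rank of $(a,b,c,d)$ is $a+b$. Label $x\lessdot x+g_{ij}$ by $(i,j)$ in the product poset $[2]\times[2]$. This is the usual labeling of a Segre product (see \cite{LS}, and \cite{PRS} for shellings of monoids).

If $w-x=(a,b,c,d)$, then a maximal chain of $[x,w]$ is a pair of words. The first has $a$ ones and $b$ twos, and the second has $c$ ones and $d$ twos. The chain is rising exactly when both words are sorted. In that case its first label is smaller than the label of every other atom. So $G$ is EL-shellable.

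By Lemma \ref{lem:crit}, it remains to rule out a linear root-independent atom ordering. Suppose there is one. Put $\delta=(1,1,1,1)$, and call $g$ and $\bar g=\delta-g$ \emph{opposite}. There are two opposite pairs, namely $\{g_{11},g_{22}\}$ and $\{g_{12},g_{21}\}$.

Let $y$ be one of the nine elements $(a,4-a,c,4-c)$ with $a,c\in\{1,2,3\}$. All of the vectors $y\pm g_{ij}$ lie in $G$. Choose an opposite pair, and name its members so that $y+g\prec_y y+\bar g$. The interval $[y-g,y+g]$ is a chain, so $y+g\notin D(y-g,y)$. By (A2), also $y+\bar g\notin D(y-g,y)$. In other words, the element $x=y-g$ of rank $3$ satisfies
\[
f(x,x+\delta)=y .
\]

This equation recovers $y$ from $x$, and then $y-x$ recovers the opposite pair. So the $9\cdot2=18$ choices give $18$ different elements of rank $3$. But $G$ has only $4\cdot4=16$ elements of rank $3$. \qed

\section{Proof of Theorem \ref{thm:ranks}}

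We begin with part (1). In rank $2$, label one maximal chain $(1,2)$ and all others $(2,1)$. Smaller ranks are trivial.

In rank $3$, take the ordering given by Lemma \ref{lem:crit}. List the atoms as $a_1,\dots,a_k$ in a linear extension of $\prec_{\hat0}$, and put $b_i=f(a_i,\hat1)$. For $i\ge2$, conditions (A2) and (A3) give $f(\hat0,b_i)\ne a_i$. Set $\lambda(\hat0,a_1)=0$, set $\lambda(\hat0,a_i)=i+2$ for $i\geq2$, and set $\lambda(b,\hat1)=2$ for every coatom $b$. Finally let
\[
\lambda(a_i,b)=\begin{cases}1&\text{if } b=b_i,\\ k+3&\text{if } b\ne b_i \text{ and } f(\hat0,b)=a_i,\\ 3&\text{otherwise.}\end{cases}
\]
Then $\hat0\lessdot a_i\lessdot b$ is rising exactly when $a_i=f(\hat0,b)$, and $a_i\lessdot b\lessdot\hat1$ is rising exactly when $b=b_i$. Both hold only for $i=1$ and $b=b_1$. This proves (E1), and (E2) is visible from the labels.

\medskip

For the other two parts we build only the middle ranks of the example. The next lemma supplies the rest. It uses the standard labeling of a product \cite{B}.

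\begin{lemma}\label{lem:complete}
Let $Y$ be a poset with a map $\rho\colon Y\to\{0,\dots,h\}$ that increases by one along every cover. There is a graded poset $\widehat Y$ of rank $h+2$ with the following properties.
\begin{enumerate}
\item $Y$ is a convex subposet of $\widehat Y$, and $y\in Y$ has rank $\rho(y)+1$.
\item Every EL-labeling of $Y$ by $\Lambda$ extends to an EL-labeling of $\widehat Y$ by $[h+2]\oplus\Lambda\oplus[h+1]$.
\item If any two elements of $Y$ with a common lower bound have a meet, then $\widehat Y$ is a lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
We first add a bottom. Let
\[
X=\{\hat0\}\cup\{(y,T): y\in Y,\ T\subseteq[h+1],\ \rho(y)+|T|\ge h+1\},
\]
with the product order above $\hat0$. Give $\hat0$ rank $0$ and $(y,T)$ rank $\rho(y)+|T|-h$. Every $T$ that occurs is nonempty, so the atoms are exactly the elements of rank $1$. The pairs $(y,[h+1])$ form an up-set isomorphic to $Y$.

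Label $X$ by $\Lambda'=\Lambda\oplus[h+1]$. A step in $Y$ keeps its label, a step adding $t$ to $T$ gets the label $t$, and the edge from $\hat0$ to an atom $(y,T)$ gets the label $\max T$. In an interval avoiding $\hat0$, the only rising chain follows the rising chain in $Y$ and then adds elements in increasing order. It satisfies (E2).

A rising chain of $[\hat0,(y,T)]$ begins with a label in $[h+1]$, so it takes no step in $Y$. It must therefore begin at $(y,T_0)$, where $T_0$ consists of the $h+1-\rho(y)$ smallest elements of $T$, and add the rest of $T$ in order. Any other atom $(y',T')$ of the interval has $T'\subseteq T$, $|T'|\ge|T_0|$ and $T'\ne T_0$. Hence $\max T'>\max T_0$, and (E2) holds.

Next we add a top. Let
\[
\widehat Y=\{(x,S): x\in X,\ S\subseteq[h+2],\ \operatorname{rk}(x)+|S|\le h+1\}\cup\{\hat1\}.
\]
No $S$ that occurs is all of $[h+2]$, so $\widehat Y$ is graded of rank $h+2$. The pairs $(x,\varnothing)$ form a down-set isomorphic to $X$. This proves (1).

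Label $\widehat Y$ by $[h+2]\oplus\Lambda'$. Steps in $X$ keep their labels, adding $s$ to $S$ gets the label $s$, and the edge from a coatom $(x,S)$ to $\hat1$ gets the label $\min([h+2]\setminus S)$. Intervals avoiding $\hat1$ are treated as before, except that the new elements are now added first.

A rising chain of $[(x,S),\hat1]$ ends with a label in $[h+2]$, so it takes no step in $X$. It adds elements in increasing order, and all of them are smaller than the least element left out. So it adds the smallest available element at every step. This chain is rising and satisfies (E2), which proves (2).

Assume the hypothesis of (3). If $(y,T)$ and $(y',T')$ have a common lower bound in $X$ other than $\hat0$, then $(y\wedge y',T\cap T')$ lies in $X$ and is their meet. So $X$ is a meet-semilattice. Hence so is $\widehat Y\setminus\{\hat1\}$, being a down-set in the product of $X$ with a Boolean lattice. Thus $\widehat Y$ is a lattice.
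\end{proof}

We now prove part (2). Let $\Gamma$ be a $2d$-regular graph of girth at least $5$, which exists by \cite{ES}. Let $Y$ have an element $y_v$ for each vertex $v$ and elements $x_e,z_e$ for each edge $e$. Its covers are
\[
x_e\lessdot y_v\lessdot z_e\qquad\text{for } v\in e .
\]
The open interval $(x_e,z_e)$ has two elements. For $e\ne e'$, the interval $[x_e,z_{e'}]$ is empty or a chain.

We check the hypothesis of Lemma \ref{lem:complete}(3) for incomparable pairs. The elements $x_e$ are minimal. Two elements $y_u,y_v$ have at most one common lower bound. The same holds for $y_v$ and $z_e$ with $v\notin e$, since $\Gamma$ has no triangle. It also holds for $z_e$ and $z_{e'}$ with $e\cap e'=\varnothing$, since $\Gamma$ has no cycle of length $3$ or $4$. If $e\cap e'=\{v\}$, then $y_v$ is the meet of $z_e$ and $z_{e'}$, again because there is no triangle. So $\widehat Y$ is a graded lattice of rank $4$.

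Let $\Lambda$ consist of a least element $\bot$, a greatest element $\top$, and elements $\alpha_k,\beta_k$ for $k\in[d]$, with $\alpha_k<\beta_l$ for $k\ne l$ and no other relations. This is the standard poset of dimension $d$ from \cite{DM}, with bounds added.

Orient $\Gamma$ along Euler tours of its components, and number the $d$ edges entering each vertex by $1,\dots,d$. If $e$ goes from $u$ to $v$ and has number $k$, set
\[
\lambda(x_e,y_u)=\bot,\quad\lambda(y_u,z_e)=\top,\quad\lambda(x_e,y_v)=\alpha_k,\quad\lambda(y_v,z_e)=\beta_k .
\]
In $[x_e,z_e]$ only the chain through $y_u$ is rising, and $\bot<\alpha_k$. For $e\neq e'$ the chain $x_e\lessdot y_v\lessdot z_{e'}$ is rising, because different edges entering $v$ have different numbers. So $\lambda$ is an EL-labeling. Ordinal sums with chains do not change the dimension, so Lemma \ref{lem:complete} gives an EL-labeling of $\widehat Y$ by a poset of dimension $d$.

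Now let $\kappa$ be any EL-labeling of $\widehat Y$. Each edge $e$ has an end $v$ for which $x_e\lessdot y_v\lessdot z_e$ is not rising. Since $\Gamma$ has $d$ times as many edges as vertices, some $v$ plays this role for $d$ different edges $e_1,\dots,e_d$. Put $a_k=\kappa(x_{e_k},y_v)$ and $b_k=\kappa(y_v,z_{e_k})$. Then $a_k\le b_l$ if and only if $k\ne l$.

Consider a family of linear extensions whose intersection is the label poset. For each $k$, one of them has $b_k<a_k$. No extension does this for two indices $k\neq l$, since that would give $a_k\le b_l<a_l\le b_k<a_k$. So the family has at least $d$ members. This proves part (2).

\medskip

For part (3) we may assume that $Q$ is nonempty. Let $M=|Q|+1$ and $V=[M]^Q$. For $U\subseteq Q$, a \emph{$U$-cell} is a class of the relation on $V$ of agreeing in all coordinates outside $U$. Write ${\uparrow}q=\{p\in Q:p\ge q\}$. The poset $Y$ has four levels:
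\begin{itemize}
\item[0.] the pairs $(p,L)$, where $p\in Q$ and $L$ is a $\{p\}$-cell;
\item[1.] the points $y\in V$;
\item[2.] the pairs $(q,K)$, where $q\in Q$ and $K$ is a ${\uparrow}q$-cell;
\item[3.] the pairs $w=((q,K),(q',K'))$ of elements of level $2$ with $q<q'$ and $K'\subseteq K$.
\end{itemize}
The covers are $(p,L)\lessdot y$ for $y\in L$ and $y\lessdot(q,K)$ for $y\in K$, and each $w$ covers its two entries. If $L$ meets $K$, then
\begin{equation}\label{eq:cells}
L\subseteq K\ \text{ when } q\le p,\qquad |L\cap K|=1\ \text{ when } q\not\le p .
\end{equation}

Form $\Lambda$ from $Q$ by adding, for each $p\in Q$, an element $\ell_p$ that lies below exactly those $q$ with $q\not\le p$. These $q$ form an up-set, so this is a poset. Then add a least element $\bot$ and a greatest element $\top$. Label the edges as follows.
\begin{itemize}
\item The edge $(p,L)\lessdot y$ gets $\bot$ if $y_p=1$, and $\ell_p$ otherwise.
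\item The edge $y\lessdot(q,K)$ gets $q$.
\item The edge into $w$ from its first entry gets $\top$, and the edge from its second entry gets $\bot$.
\end{itemize}

There are three kinds of intervals to check. Consider first $[(p,L),(q,K)]$. If $q\le p$, then by \eqref{eq:cells} one chain has labels $(\bot,q)$, and the others have labels $(\ell_p,q)$ and are not rising. If $q\not\le p$, there is a single chain and it is rising. Next, an interval $[y,w]$ has one chain labeled $(q,\top)$ and at most one other, labeled $(q',\bot)$ with $q<q'$. Finally, in $[(p,L),w]$ no chain through the second entry of $w$ is rising. This interval has the same atoms as $[(p,L),(q,K)]$, where $(q,K)$ is the first entry, so it inherits (E1) and (E2). Thus $Y$ has an EL-labeling, and $\widehat Y$ is EL-shellable of rank $5$.

Let $\kappa$ be any EL-labeling of $\widehat Y$. For each $(p,L)$, let $K$ be the ${\uparrow}p$-cell containing $L$, and mark the point of $V$ on the rising chain of $[(p,L),(p,K)]$. At most $|Q|\,M^{|Q|-1}<|V|$ points are marked. Choose an unmarked point $y$.

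For each $p\in Q$ there is one element $x_p=(p,L)$ below $y$ and one element $z_p=(p,K)$ above $y$. Put $a_p=\kappa(x_p,y)$ and $b_p=\kappa(y,z_p)$. Since $y$ is unmarked, $a_p\not\le b_p$.

If $q\not\le p$, then $[x_p,z_q]$ is a chain by \eqref{eq:cells}. Hence $a_p\le b_q$, and therefore $b_q\not\le b_p$.

If $q<p$, then $(z_q,z_p)$ is an element of level $3$, and the interval from $y$ to it has exactly the two atoms $z_q$ and $z_p$. By (E2), the labels $b_q$ and $b_p$ are comparable. The previous paragraph, with $p$ and $q$ exchanged, gives $b_p\not\le b_q$. So $b_q<b_p$.

Thus $q\mapsto b_q$ embeds $Q$ as an induced subposet of the label poset. \qed

\section{Rank-Selected Subposets}

Let $P$ be graded of rank $n$ and let $S\subseteq[n-1]$. The subposet $P_S$ consists of $\hat0$, $\hat1$ and the elements whose rank is in $S$. Bj\"orner and Wachs \cite{BW83} showed that $P_S$ is CL-shellable whenever $P$ is. For EL-shellability the answer depends on which labels are allowed.

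\begin{proposition}\label{prop:select}
If $P$ is graded and EL-shellable, then so is $P_S$. If $P$ has an EL-labeling by integers, then $P_S$ has a recursive atom ordering independent of roots.
\end{proposition}

\begin{proof}
Fix an EL-labeling of $P$. For $x<y$, let $c(x,y)$ be the rising chain of $[x,y]$ in $P$, with first label $\alpha(x,y)$ and last label $\omega(x,y)$. For covers $y,y'$ of $x$ in $P_S$, put $y\prec_xy'$ if the label word of $c(x,y)$ lexicographically precedes that of $c(x,y')$. We verify Definition \ref{def:pao} for $P_S$.

Let $x<w$ in $P_S$, and let $y_0$ be the cover of $x$ in $P_S$ that lies on $c(x,w)$. Then $c(x,y_0)$ is an initial part of $c(x,w)$. For any other cover $y\le w$, the chain $c(x,y)$ first leaves $c(x,y_0)$ at some element $u$. Applying (E2) to $[u,w]$ gives $y_0\prec_xy$. So (A1) holds, with $f(x,w)=y_0$.

For a cover $y<w$ of $x$, it follows that $f(x,w)=y$ if and only if $\omega(x,y)\le\alpha(y,w)$. In particular, $D(x,y)$ consists of the covers $z$ of $y$ with $\omega(x,y)\not\le\alpha(y,z)$. Since $z'\prec_yz$ implies $\alpha(y,z')\le\alpha(y,z)$, condition (A2) holds. Since $z=f(y,w)$ has $\alpha(y,z)=\alpha(y,w)$, condition (A3) holds. By Lemma \ref{lem:crit}, $P_S$ is EL-shellable.

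With integer labels, two covers of $x$ are incomparable only when their words are equal. Breaking these ties arbitrarily gives a linear ordering.
\end{proof}

\begin{proposition}\label{prop:noselect}
There is a graded poset $P$ of rank $6$ with an EL-labeling by integers such that $P_{\{1,2,4,5\}}$ has no EL-labeling with totally ordered labels.
\end{proposition}

\begin{proof}
A \emph{block} is the ordinal sum of antichains
\[
\{x\}\oplus\{y^1,y^2\}\oplus\{m\}\oplus\{z^1,z^2\}\oplus\{w\},
\]
on levels $0,\dots,4$. Let $T=[2]\times[2]$. Take one block for each $\tau\in T$ and one for each map $\varphi\colon T\to T$, and use these indices as subscripts. For every pair $(\tau,\varphi)$, write $\varphi(\tau)=(i,j)$ and $\tau=(i',j')$. Add two new elements $r,r'$ on level $2$, called \emph{bridges}, with
\[
y_\tau^{i}\lessdot r\lessdot z_\varphi^{j'},\qquad y_\varphi^{i'}\lessdot r'\lessdot z_\tau^{j}.
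\]
Call the resulting poset $Y$. At most one bridge leads from a given block to another. So every interval of $Y$ either lies in a block or is a chain containing a bridge.

In every block, set
\[
\begin{aligned}
\lambda(x,y^1)&=0,&\lambda(x,y^2)&=2,&\lambda(y^i,m)&=1,\\
\lambda(m,z^1)&=5,&\lambda(m,z^2)&=7,&\lambda(z^j,w)&=6 .
\end{aligned}
\]
Give the label $3$ to the edge below each bridge and the label $4$ to the edge above it. A saturated chain in a block is rising exactly when neither $y^2$ nor $z^2$ is an interior element of it. Every saturated chain containing a bridge is rising. So $\lambda$ is an EL-labeling, and by Lemma \ref{lem:complete} the poset $P=\widehat Y$ has an EL-labeling by integers.

Suppose that $P_{\{1,2,4,5\}}$ has an EL-labeling $\kappa$ with totally ordered labels. This poset contains $Y$ with level $2$ deleted as a convex subposet. In each block, (E2) makes the two labels $\kappa(x,y^i)$ different. Let $i$ give the larger one. By (E2) again, neither chain $x\lessdot y^i\lessdot z^j$ is rising. One of the two chains of $[y^i,w]$ is not rising either. So there is a $j$ with
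\[
\kappa(x,y^i)>\kappa(y^i,z^j)>\kappa(z^j,w).
\]
Call $(i,j)$ the \emph{type} of the block.

Let $\varphi\colon T\to T$ be the map recording the types of the four blocks indexed by $T$, and let $\tau$ be the type of the block $\varphi$. Write $x,y,z,w$ for the decreasing chain just found in the block $\tau$, and $x',y',z',w'$ for the one in the block $\varphi$. The two bridges of the pair $(\tau,\varphi)$ give covers $y\lessdot z'$ and $y'\lessdot z$. The intervals $[x,z']$ and $[y,w']$ are chains, so
\[
\kappa(y,z)<\kappa(x,y)\le\kappa(y,z')\le\kappa(z',w')<\kappa(y',z').
\]
Exchanging the two blocks gives $\kappa(y',z')<\kappa(y,z)$, a contradiction.
\end{proof}

For graded posets, Lemma \ref{lem:crit} gives the implications
\[
\begin{gathered}
\text{EL-labeling by integers}\ \Longrightarrow\ \text{recursive atom ordering independent of roots}\\
\Longrightarrow\ \text{EL-shellability}.
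\end{gathered}
\]
Propositions \ref{prop:select} and \ref{prop:noselect} show that the first cannot be reversed, and Theorem \ref{thm:main} shows that the second cannot be reversed.

\end{document}
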